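\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CP}{\mathbf{CP}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\conj}{conj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Parity and asymptotics of real double Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Rau proved that the number of zigzag covers is a lower bound for real double Hurwitz numbers and that, under a parity condition, it is logarithmically equivalent to the complex count. We give a short elementary proof. A fixed point argument for complex conjugation replaces the real tropical correspondence theorem, and two direct counts give the asymptotics.
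\end{abstract}

\section{Introduction}

Let $\lambda,\mu$ be partitions of $d$, let $g\ge 0$, and put $r=l(\lambda)+l(\mu)+2g-2$, where $l$ is the number of parts. The double Hurwitz number $H^\CC_g(\lambda,\mu)$ counts genus $g$ covers of $\CP^1$ with profiles $\lambda$ over $0$ and $\mu$ over $\infty$, simply branched over $r$ further points. When these points are real and $p$ of them are positive, the count of covers with a real structure is written $H^\RR_g(\lambda,\mu;p)$.

The real count varies with $p$. Rau \cite{Rau} found a lower bound that does not: the number $Z_g(\lambda,\mu)$ of certain weighted graphs, called zigzag covers (Definition~\ref{def:zigzag}). We give new proofs of his two theorems on this bound and its growth.

\begin{theorem}[{\cite[Theorem 4.10]{Rau}}]\label{thm:bound}
Suppose that
\begin{equation}\label{eq:standing}
r>0\quad\text{and}\quad \{\lambda,\mu\}\not\subset\{(2k),(k,k)\}\ \text{ for every } k .
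\end{equation}
Then, for all $0\le p\le r$,
\[
Z_g(\lambda,\mu)\le H^\RR_g(\lambda,\mu;p)\le H^\CC_g(\lambda,\mu),
\]
and the three numbers are congruent modulo $2$.
\end{theorem}

The main theorem concerns the sequences obtained by appending $2m$ ones to both partitions,
\[
z(m)=Z_g\big((\lambda,1^{2m}),(\mu,1^{2m})\big),\qquad
h^\CC(m)=H^\CC_g\big((\lambda,1^{2m}),(\mu,1^{2m})\big).
\]
Let $\lambda_0$ list, once each, the odd numbers that have odd multiplicity in $\lambda$.

\begin{theorem}[{\cite[Theorems 1.1 and 5.10]{Rau}}]\label{thm:main}
Fix $g\ge0$ and partitions $\lambda,\mu$ of the same integer with $l(\lambda_0)+l(\mu_0)\le 2$. Then, as $m\to\infty$,
\[
\log z(m)\sim 4m\log m\sim\log h^\CC(m).
\]
\end{theorem}

By Theorem~\ref{thm:bound}, the real numbers have the same growth, uniformly in $p$. Our proof shows that all these logarithms equal $4m\log m+O(m)$.

Results of this kind for signed counts of polynomials and of simple rational functions are due to Itenberg and Zvonkine \cite{IZ} and to El Hilany and Rau \cite{ER}. Ding \cite{Ding} enlarged $Z_g$ and thereby removed the parity condition from the statement about $H^\RR_g$. Ding, Li, Liu and Yan \cite{DLLY} treat triple ramification and growing genus. Both of these papers build on \cite{Rau} and work with coloured tropical covers.

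Our argument differs from that of \cite{Rau} in three places.
\begin{itemize}
\item Theorem~\ref{thm:bound} is deduced there from the real correspondence theorem of Markwig and Rau \cite{MR}, through an analysis of colourings and real multiplicities. We use none of these. A cover and its complex conjugate have the same graph, so a graph that comes from an odd number of covers comes from a real one.
\item The lower bound for $z(m)$ is obtained there from three constructions, by maximizing the number of bends and counting special (``unmixed'') vertex orders. We use one graph and one property of it: its directed paths have bounded length.
\item The upper bound for $h^\CC(m)$ is deduced there from the asymptotic formula of Dubrovin, Yang and Zagier \cite{DYZ}. We get it by splitting a factorization at a $d$-cycle.
\end{itemize}

Several ingredients are borrowed, and we include their proofs. Lemma~\ref{lem:fibre} is the cut-and-join count of Cavalieri, Johnson and Markwig \cite{CJM}. Lemmas~\ref{lem:aut} and~\ref{lem:odd} appear as remarks in \cite{Rau}, which is also the source of the idea of bending a string many times and reordering its vertices. Beyond basic facts on Riemann surfaces, including Riemann's existence theorem, nothing is assumed. The existence criteria and explicit bounds for fixed partitions in \cite[Section 5]{Rau} are not needed, and we do not reprove them.

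\section{Real and complex double Hurwitz numbers}\label{sec:covers}

We assume \eqref{eq:standing} in Sections~\ref{sec:covers}--\ref{sec:zigzag}. Fix distinct non-zero real numbers $x_1,\dots,x_r$, of which $p$ are positive.

\begin{definition}
A \emph{cover} is a holomorphic map $\varphi\colon C\to\CP^1$ from a compact connected Riemann surface of genus $g$, with profiles $\lambda$ over $0$ and $\mu$ over $\infty$, simply branched over each $x_i$ and unbranched elsewhere. A \emph{real structure} on it is an antiholomorphic involution $\iota$ of $C$ with $\varphi\circ\iota=\conj\circ\varphi$. The numbers $H^\CC_g(\lambda,\mu)$ and $H^\RR_g(\lambda,\mu;p)$ count isomorphism classes over $\CP^1$ of covers $\varphi$ and of pairs $(\varphi,\iota)$, respectively, with weight $1/|\Aut|$.
\end{definition}

Two configurations with the same $p$ differ by an orientation-preserving homeomorphism of $\CP^1$ that fixes $0,\infty$ and commutes with $\conj$. Such a map changes neither count, so we may take $|x_i|=i$.

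\begin{lemma}[{cf.\ \cite[Remark 2.5]{Rau}}]\label{lem:aut}
Covers have no non-trivial automorphisms.
\end{lemma}

\begin{proof}
Suppose that $A=\Aut(\varphi)$ is non-trivial. It fixes the unique ramification point over each $x_i$. Near this point $\varphi$ has the form $t\mapsto x_i+t^2$, so $A$ has order $2$ and acts by $t\mapsto\pm t$. Hence $C/A\to\CP^1$ is unbranched outside $\{0,\infty\}$, and is therefore isomorphic to $z\mapsto z^k$. This gives $\lambda,\mu\in\{(2k),(k,k)\}$, contrary to \eqref{eq:standing}.
\end{proof}

Let $\bar\varphi$ be the cover $\conj\circ\varphi$, where $C$ carries the opposite complex structure. An isomorphism from $\varphi$ to $\bar\varphi$ is an antiholomorphic bijection $\iota$ of $C$ with $\varphi\circ\iota=\conj\circ\varphi$. By the lemma there is at most one such $\iota$, and its square is the identity. Thus $H^\CC_g(\lambda,\mu)$ is the number of classes $[\varphi]$, and
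\begin{equation}\label{eq:fixed}
H^\RR_g(\lambda,\mu;p)=\#\{[\varphi] : [\bar\varphi]=[\varphi]\}.
\end{equation}

For $0\le i\le r$, let $c_i$ be the circle $|z|=i+\frac12$, oriented counterclockwise. Join these circles along the positive imaginary axis to a base point on $c_0$. The resulting loops freely generate the fundamental group of $\CC\setminus\{0,x_1,\dots,x_r\}$, and consecutive loops differ by a loop around $x_i$. Let $K_\lambda\subset S_d$ be the set of permutations of cycle type $\lambda$. By Riemann's existence theorem and the Riemann--Hurwitz formula, classes of covers with a numbered base fibre correspond bijectively to \emph{factorizations}. These are the tuples $(\sigma,\tau_1,\dots,\tau_r)$ that generate a transitive subgroup of $S_d$ and satisfy
\[
\sigma\in K_\lambda,\qquad \tau_1,\dots,\tau_r\text{ are transpositions},\qquad \sigma\tau_1\cdots\tau_r\in K_\mu .
\]
The monodromy along $c_i$ is $\sigma_i=\sigma\tau_1\cdots\tau_i$. By Lemma~\ref{lem:aut}, each class $[\varphi]$ gives exactly $d!$ factorizations.

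\section{Tropical covers}

All graphs are finite and connected. Their vertices are either one-valent (\emph{ends}) or three-valent (\emph{inner vertices}). An edge at an end is a \emph{leaf}, and the other edges are \emph{inner}.

\begin{definition}
A \emph{tropical cover} is a directed graph $\Gamma$ with positive integer edge weights $\omega(e)$ and with inner vertices numbered $1,\dots,r$, such that
\begin{itemize}
\item each inner edge points from a smaller to a larger number,
\item each inner vertex is \emph{balanced}: its incoming and outgoing weights have equal sums,
\item the leaves pointing away from their ends have weights $\lambda$, and the other leaves have weights $\mu$.
\end{itemize}
Isomorphisms preserve directions, weights and numbers. We put
\[
\mult(\Gamma)=\frac{1}{|\Aut(\Gamma)|}\prod_{e\text{ inner}}\omega(e).
\]
\end{definition}

Counting edges gives $b_1(\Gamma)=g$. We picture $\Gamma$ over $[-\infty,+\infty]$, with vertex $i$ over the point $i$, the ends over $\pm\infty$, and all edges pointing to the right. Reading the weights as slopes determines the edge lengths, so these are the same objects as the metric tropical covers of \cite{Rau}.

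Every cover $\varphi\colon C\to\CP^1$ determines a tropical cover. Cut $C$ along the preimages of $c_0,\dots,c_r$, and take a vertex for each piece and an edge for each cutting circle. Weight the edge by the number of sheets of this circle over $c_i$, and direct it towards increasing $|\varphi|$.

The pieces over the discs around $0$ and $\infty$ are discs, and give the ends. The circles over $c_i$ correspond to the cycles of $\sigma_i$, and the pieces between $c_{i-1}$ and $c_i$ to the orbits of $\langle\sigma_{i-1},\tau_i\rangle$. Multiplication by $\tau_i$ either joins two cycles or cuts one in two. So exactly one of these pieces gives a three-valent vertex, which we number $i$. The others give two-valent vertices, which we erase. The result is a tropical cover $\trop(\varphi)$.

Conjugation maps each $c_i$ to itself. Hence $\varphi$ and $\bar\varphi$ have the same pieces, circles, weights and directions, that is,
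\begin{equation}\label{eq:key}
\trop(\bar\varphi)=\trop(\varphi).
\end{equation}

\begin{lemma}[{cf.\ \cite[Lemma 4.2 and Corollary 4.4]{CJM}}]\label{lem:fibre}
For each tropical cover $\Gamma$, exactly $\mult(\Gamma)$ classes $[\varphi]$ satisfy $\trop(\varphi)\cong\Gamma$.
\end{lemma}

\begin{proof}
We count factorizations together with an isomorphism from their graph to $\Gamma$. This amounts to choosing $\sigma_0,\dots,\sigma_r$ in turn, with the cycles of $\sigma_i$ labelled by the edges of $\Gamma$ over $i+\frac12$, so that lengths match weights and $\tau_i$ performs the join or cut prescribed by vertex $i$. Transitivity is automatic, since $\Gamma$ is connected.

There are $d!/\prod_j\lambda_j$ choices for $\sigma_0$ with its labels. Two given cycles of lengths $a,b$ can be joined in $ab$ ways. A given cycle of length $a+b$ can be cut into labelled cycles of lengths $a,b$ in $a+b$ ways, one for each arc of $a$ consecutive letters. In both cases the vertex contributes the product of its incoming weights. The total is therefore $d!\prod_{e\text{ inner}}\omega(e)$, and each class $[\varphi]$ has been counted $d!\,|\Aut(\Gamma)|$ times.
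\end{proof}

\section{Zigzag covers and conjugation}\label{sec:zigzag}

A \emph{symmetric pair} of weight $w$ consists of two edges of weight $w$ that are either inner edges with the same endpoints (a \emph{symmetric cycle}) or leaves at the same inner vertex (a \emph{symmetric fork}). Edges and pairs are called odd or even according to their weight. Distinct pairs are disjoint, and $\Aut(\Gamma)$ is a product of groups of order $2$, one for each pair.

A \emph{string} is a simple cycle, or a simple path between two ends. A \emph{tail} is a leaf of even weight $2w$, which may be modified if $w$ is odd: we may insert any number of symmetric cycles of weight $w$, and we may replace the end by a symmetric fork of weight $w$.

\begin{definition}[{\cite[Definitions 4.4 and 4.9]{Rau}}]\label{def:zigzag}
A \emph{zigzag cover} is a tropical cover consisting of a subgraph $S$ with tails attached, where $S$ is a string of odd edges or a single inner vertex, and $S$ meets no symmetric cycle and no odd symmetric fork. The number of isomorphism classes of zigzag covers is $Z_g(\lambda,\mu)$.
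\end{definition}

\begin{lemma}[{cf.\ \cite[Remark 4.11]{Rau}}]\label{lem:odd}
The zigzag covers are exactly the tropical covers of odd multiplicity.
\end{lemma}

\begin{proof}
Merge each symmetric pair of $\Gamma$ into one edge of twice the weight, and erase two-valent vertices. By \eqref{eq:standing}, the resulting graph $\Gamma'$ still has an inner vertex. Putting back a pair of weight $w$ therefore adds one inner edge of weight $2w$, and for a cycle also two inner edges of weight $w$. The factor $2$ cancels against $|\Aut(\Gamma)|$, so
\[
\mult(\Gamma)=\prod_{e\text{ inner in }\Gamma'}\omega(e)\prod_{\text{sym.\ cycles}}w^3\prod_{\text{sym.\ forks}}w .
\]

Suppose that this is odd. Then all even edges of $\Gamma'$ are leaves. By balancing, an inner vertex meets either two odd edges or none. So $\Gamma'$ is a single vertex or a string of odd edges, with even leaves attached. All symmetric pairs are odd, so putting them back turns these leaves into tails.

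Conversely, let $\Gamma$ be a zigzag cover. A symmetric pair of even weight $w$ would have to consist of two unmodified tails at one vertex. Then $S$ would be that vertex, and the third tail, of weight $2w$, would be unmodified as well. This is excluded by \eqref{eq:standing}. Hence all symmetric pairs are odd and lie in tails, $\Gamma'$ is $S$ with even leaves attached, and the product is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By \eqref{eq:key} and Lemma~\ref{lem:fibre}, conjugation is an involution on the $\mult(\Gamma)$ classes of covers with a given graph $\Gamma$. Its number $f(\Gamma)$ of fixed points satisfies
\[
0\le f(\Gamma)\le\mult(\Gamma),\qquad f(\Gamma)\equiv\mult(\Gamma)\pmod 2 .
\]
By Lemma~\ref{lem:odd}, $f(\Gamma)$ is odd, hence at least $1$, for zigzag covers, and it is even for all other $\Gamma$. Sum over $\Gamma$ and use \eqref{eq:fixed}.
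\end{proof}

\section{Counting covers}

In this section, implied constants depend only on $\lambda,\mu,g$. The covers counted by $z(m)$ and $h^\CC(m)$ have
\[
d=2m+O(1),\qquad r=4m+O(1),
\]
and their profiles satisfy \eqref{eq:standing} for $m\ge2$. We begin with the lower bound.

\begin{proposition}\label{prop:lower}
Under the hypotheses of Theorem~\ref{thm:main}, there is a constant $L$ such that $z(m)\ge r!/(2L^r)$ for all large $m$.
\end{proposition}

\begin{proof}
We build one weighted directed graph $G$ and count the numberings of its inner vertices.

\emph{The graph.} List the parts of $(\lambda,1^{2m})$ and the negatives of the parts of $(\mu,1^{2m})$. The entries sum to zero, so $l(\lambda_0)+l(\mu_0)$ is even, hence $0$ or $2$. We can therefore set aside two odd entries $a,b$ and divide the rest into \emph{blocks}, each consisting of one even entry or of two equal odd entries. (If all odd entries pair up, set aside one of the pairs.) There are $m+O(1)$ blocks of each of the kinds $(1,1)$ and $(-1,-1)$, and $O(1)$ others.

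For an ordering $B_1,\dots,B_n$ of the blocks, let $s_i$ be $a$ plus the sum of the entries of $B_1,\dots,B_i$. All $s_i$ are odd, with $s_0=a$ and $s_n=-b$. Choose the ordering as follows. First use $|a-1|/2$ blocks $\pm(1,1)$ to get from $a$ to $1$. Then alternate $(-1,-1)$ and $(1,1)$ for as long as possible. Put the remaining $O(1)$ blocks last. Then $s_{i-1}s_i<0$ for all but $O(1)$ indices $i$.

Take a path $S$ with successive edges and inner vertices $e_0,v_1,e_1,\dots,v_n,e_n$. Give $e_i$ the weight $|s_i|$, and direct it forwards if $s_i>0$ and backwards otherwise. At $v_i$ attach the tail without cycles whose leaf weights are given by $B_i$. Direct it towards $v_i$ if $B_i$ is positive and away from $v_i$ otherwise. Finally, insert $g$ symmetric cycles into one tail of weight $2$.

The resulting graph $G$ is balanced, has the required leaves and has genus $g$, so it has $r$ inner vertices. It has no directed cycle. Every numbering of its inner vertices that increases along edges makes it a zigzag cover.

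\emph{Directed paths are short.} Call $v_i$ a \emph{bend} if $s_{i-1}s_i<0$. At a bend the two edges of $S$ both point in or both point out, and a directed path that leaves $S$ along a tail cannot return. So a bend can only be the first or the last vertex of $S$ on a directed path. Such a path also meets at most two tails. Each tail has at most $2g+1$ inner vertices, and only $O(1)$ of the $v_i$ are not bends. Hence every directed path has at most $L$ inner vertices, with $L$ independent of $m$.

\emph{The numberings.} As in Mirsky's theorem \cite{Mir}, put an inner vertex in layer $j$ if $j$ is the largest number of inner vertices on a directed path ending there. Let $r_1,\dots,r_L$ be the sizes of the layers. Every inner edge leads to a higher layer, so we may number the layers one after another, each in any order. This gives
\[
r_1!\cdots r_L!=r!\Big/\binom{r}{r_1,\dots,r_L}\ \ge\ \frac{r!}{L^r}
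\]
numberings. Two of them give isomorphic covers only if they differ by an automorphism of $G$. An automorphism preserves $S$, which consists of the odd edges outside symmetric pairs. It thus fixes or reverses $S$, and this determines its action on all inner vertices. So each isomorphism class arises at most twice.
\end{proof}

The upper bound uses two classical tools: the moves of Hurwitz \cite{Hur}, and the fact that transpositions forming a tree multiply to a single cycle (cf.\ D\'enes \cite{Den}).

\begin{proposition}\label{prop:upper}
For all $g$ and all partitions $\lambda,\mu$ of $d$ satisfying \eqref{eq:standing},
\[
H^\CC_g(\lambda,\mu)\le\frac{|K_\lambda|\,|K_\mu|\,d^{2r}}{d!\,(d-1)!}.
\]
\end{proposition}

\begin{proof}
In a factorization $(\sigma,\tau_1,\dots,\tau_r)$, regard the transpositions as edges between the cycles of $\sigma$. By transitivity, some $k=l(\lambda)-1$ of them form a spanning tree. Bring these to the first $k$ positions, keeping their order, by moves
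\[
(\tau,\tau')\mapsto(\tau',\tau'\tau\tau').
\]
The moves preserve the product and the chosen transpositions. They can be undone once the set of original positions is known, so each new tuple comes from at most $2^r$ factorizations.

In the new tuple, again written $(\sigma,\tau_1,\dots,\tau_r)$, each of $\tau_1,\dots,\tau_k$ joins two cycles. If $\sigma'\in K_\mu$ denotes the full product, then
\[
\sigma\tau_1\cdots\tau_k=\sigma'\tau_r\cdots\tau_{k+1}
\]
is a $d$-cycle. Put $N=\binom d2$. There are $|K_\lambda|N^k$ expressions of the form on the left. The $(d-1)!$ cycles of length $d$ are conjugate, so they are represented equally often, each by at most $|K_\lambda|N^k/(d-1)!$ expressions. The same reasoning applies on the right. Summing over the $d$-cycles, we get
\[
d!\,H^\CC_g(\lambda,\mu)\le 2^r\,(d-1)!\cdot\frac{|K_\lambda|N^k}{(d-1)!}\cdot\frac{|K_\mu|N^{r-k}}{(d-1)!}.
\]
The claim follows from $2N\le d^2$.
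\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lower},
\[
\log z(m)\ge r\log r-O(r)=4m\log m-O(m).
\]
A permutation of type $(\lambda,1^{2m})$ is determined by writing down the cycles belonging to $\lambda$. Hence $|K_{(\lambda,1^{2m})}|\le d^{O(1)}$, and likewise for $\mu$. Proposition~\ref{prop:upper} now gives
\[
\log h^\CC(m)\le(2r-2d)\log d+O(d)=4m\log m+O(m).
\]
Finally, $z(m)\le h^\CC(m)$ by Theorem~\ref{thm:bound}.
\end{proof}

\begin{remark}
The same proof gives the variants in \cite[Theorem 5.14]{Rau}. There $1^{2m}$ is replaced by $2^m$ on one or both sides, and $g>0$ is assumed if no odd part is left. The growth is then $3m\log m$ or $2m\log m$, respectively.

For the upper bound, each replacement lowers $r$ by $m$, while $|K_{(\lambda,2^m)}|\le d!/m!$. So the bound for the logarithm drops by $2m\log m-m\log m+O(m)$ each time. For the lower bound, use the block $\pm(2)$ in place of $\pm(1,1)$ on the side concerned. If there is no odd entry to set aside, start from $s_0=1$, so that $s_n=1$, join $e_n$ and $e_0$ into one edge, and insert only $g-1$ symmetric cycles. The string is then a cycle, which is not directed because it has bends. It has at most $2r$ symmetries, so there are at least $r!/(2rL^r)$ zigzag covers.
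\end{remark}

\begin{thebibliography}{DLLY26}

\bibitem[CJM10]{CJM}
R.~Cavalieri, P.~Johnson and H.~Markwig.
\emph{Tropical Hurwitz numbers}.
J. Algebraic Combin. 32 (2010), 241--265.

\bibitem[D\'en59]{Den}
J.~D\'enes.
\emph{The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs}.
Publ. Math. Inst. Hungar. Acad. Sci. 4 (1959), 63--71.

\bibitem[Din20]{Ding}
Y.~Ding.
\emph{On the lower bounds for real double Hurwitz numbers}.
arXiv:2010.00899.

\bibitem[DLLY26]{DLLY}
Y.~Ding, K.~Li, H.~Liu and D.~Yan.
\emph{The uniform asymptotics for real double Hurwitz numbers with triple ramification II: lower bounds and asymptotics}.
arXiv:2602.04191.

\bibitem[DYZ17]{DYZ}
B.~Dubrovin, D.~Yang and D.~Zagier.
\emph{Classical Hurwitz numbers and related combinatorics}.
Mosc. Math. J. 17 (2017), 601--633.

\bibitem[ER17]{ER}
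B.~El Hilany and J.~Rau.
\emph{Signed counts of real simple rational functions}.
arXiv:1712.05639.

\bibitem[Hur91]{Hur}
A.~Hurwitz.
\emph{Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten}.
Math. Ann. 39 (1891), 1--60.

\bibitem[IZ18]{IZ}
I.~Itenberg and D.~Zvonkine.
\emph{Hurwitz numbers for real polynomials}.
Comment. Math. Helv. 93 (2018), 441--474.

\bibitem[MR15]{MR}
H.~Markwig and J.~Rau.
\emph{Tropical real Hurwitz numbers}.
Math. Z. 281 (2015), 501--522.

\bibitem[Mir71]{Mir}
L.~Mirsky.
\emph{A dual of Dilworth's decomposition theorem}.
Amer. Math. Monthly 78 (1971), 876--877.

\bibitem[Rau19]{Rau}
J.~Rau.
\emph{Lower bounds and asymptotics of real double Hurwitz numbers}.
Math. Ann. 375 (2019), 895--915. arXiv:1805.08997.

\end{thebibliography}

\end{document}
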